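\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\ncl}[2]{\langle #1\rangle^{#2}}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}

\title{Iterated normal closures and the complexity of word problems
in groups of small exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the word problem for the free Burnside groups of exponent $4$,
with the rank as part of the input, is coNP-hard, whereas for the exponents
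$2$, $3$ and $6$ it is solvable in polynomial time. The commutator law behind
this also gives polynomial-time multiplication in all finite groups of
exponent $4$, $5$ or $7$ given by consistent polycyclic presentations,
although these groups have unbounded derived length.
\end{abstract}

\section{Introduction}

A basic task of computational group theory is to decide whether a word
represents the identity. For finite soluble groups this is done by
collection in a polycyclic presentation. The method owes much of its
development to the study of Burnside groups (see \cite{VLbook}), but its
complexity is poorly understood. Leedham-Green and Soicher \cite{LGS}
analysed collection from the left. H\"ofling \cite{Hofling} and Newman and
Niemeyer \cite{NN} obtained bounds of the form $N^{O(d)}$ for specially
chosen presentations, where $N$ is the maximal length of a normal word and
$d$ is the derived length. Such bounds are polynomial only if $d$ is bounded,
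and it is asked in \cite{NN} whether a polynomial bound can always be
reached. As far as we know, no polynomial-time multiplication algorithm of
any kind was available even for groups of exponent $4$, whose derived length
is unbounded by a theorem of Razmyslov \cite{Raz78}.

A second form of the word problem concerns the free groups of a variety
$\fV$: given a word in any number of variables, decide whether it is a law of
$\fV$. Burris and Lawrence \cite{BL} solved this in polynomial time for the
variety generated by a finite nilpotent group. Horv\'ath, Lawrence, M\'erai
and Szab\'o \cite{HLMS} proved it coNP-complete for the variety generated by
a finite insoluble group. The Burnside variety of exponent $4$ lies between
these two cases. Its finitely generated groups are finite and nilpotent, so
the problem is decidable and there is no simple group to compute with, but
the class is unbounded. We know of no earlier result, in either direction,
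on whether this problem is tractable.

In this paper we settle both questions for exponent $4$, and for finite
groups of exponents $5$ and $7$. The answers are opposite: multiplication
in a presented group takes polynomial time, while recognising laws is
coNP-hard. In particular, unless $\mathrm P=\mathrm{NP}$, among the
exponents $2,3,4,6$ for which the free Burnside groups are known to be
finite, $4$ is the only one with an intractable word problem.

Both results come from the words
\begin{equation}\label{beta}
\beta_0=x,\qquad \beta_{k+1}=[\beta_k,\beta_k^{\,y_{k+1}}].
\end{equation}
The word $\beta_k$ has only $k+1$ variables, but its commutator weight is
exponential in $k$. It is therefore a law, for large $k$, wherever the class
of $d$-generator groups grows subexponentially in $d$. Such a law provides a
normal series of bounded length in which every factor is generated by
abelian normal subgroups.

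For multiplication, we replace a product of normal subgroups by their
iterated semidirect product, which maps onto it. There the cost is that of
the worst factor times a polynomial, however large the derived length of the
product may be. For hardness, we use the fact that a commutator with two
entries from one abelian normal subgroup is trivial, while insolubility
supplies short nontrivial commutators in many distinct entries.

Several ingredients are familiar. The sequences (\ref{beta}) are the group
analogue of the sequences by which Levitzki \cite{Lev} described the lower
radical of a ring. The vanishing of commutators with a repeated entry is the
mechanism of Milnor's reduced free groups \cite{Milnor}. Balanced commutators
are used to keep words short as in \cite{Barrington,HLMS}, and the sifting
procedures are standard \cite{HEO}.

We should be clear about where we fall short. We do not obtain
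polynomial-time multiplication in all finite soluble groups, or even in all
$p$-groups. Our algorithm uses precomputed tables and is not a collection
strategy, so it does not answer the question of \cite{NN}. For the other
prime power exponents our results are conditional on a bound for the
nilpotency class. We also do not know whether the laws of exponent $4$ can
be recognised in coNP.

The depth of an element (definition \ref{depth}) is introduced in Section 2,
and is bounded there for small exponents (theorem \ref{small}). Section 3
contains the multiplication algorithm (theorem \ref{mult}). In Section 4 we
prove the hardness result (theorem \ref{hard}) and classify the finite
Burnside groups (corollary \ref{classification}).

\section{Depth of elements and growth of the nilpotency class}

We write $a^g=g^{-1}ag$ and $[a,b]=a^{-1}a^b$. The normal closure of $a$ in
$G$ is denoted by $\ncl aG$, the lower central series by $\gamma_j$ and the
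derived series by $G^{(j)}$. A group \emph{of exponent $q$} is a group
satisfying $x^q=1$.

\begin{defin}\label{depth}
The \emph{depth} $\dep_G(a)$ of an element $a\in G$ is the least $h\ge0$
such that $\beta_h(a;g_1,\dots,g_h)=1$ for all $g_1,\dots,g_h\in G$. It is
$\infty$ if there is no such $h$. The depth of $G$ is the supremum of the
depths of its elements.
\end{defin}

Thus $G$ has depth at most $h$ exactly when $\beta_h$ is a law of $G$. The
following properties will be used throughout.
\begin{enumerate}[\upshape(i)]
\item If $a\in H\le G$, then $\dep_H(a)\le\dep_G(a)$. Only the identity has
depth $0$.
\item If $a\ne1$, then $\dep_G([a,a^g])\le\dep_G(a)-1$ for every $g\in G$.
\item The depth of $a$ is at most the derived length of $\ncl aG$, since the
values $\beta_k(a;g_1,\dots,g_k)$ lie in the $k$-th derived subgroup of
$\ncl aG$.
\item The derived subgroup of $\ncl aG$ is the normal closure of the elements
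$[a,a^g]$, because
\begin{equation}\label{conj}
[a^{g},a^{g'}]=[a,a^{g'g^{-1}}]^{g}.
\end{equation}
\end{enumerate}

\begin{lem}\label{weight}
Suppose that for some $d\ge2$ every $d$-generator subgroup of $G$ is
nilpotent of class at most $2^d-2$. Then $G$ has depth at most $d-1$.
\end{lem}

\begin{proof}
If $b\in\gamma_w$, then
\[
[b,b^y]=\bigl[b,\,b[b,y]\bigr]=\bigl[b,[b,y]\bigr]\in\gamma_{2w+1}.
\]
By induction $\beta_k$ lies in the term $\gamma_{2^{k+1}-1}$ of the free
group on $x,y_1,\dots,y_k$. Hence every value of $\beta_{d-1}$ lies in
$\gamma_{2^d-1}$ of a $d$-generator subgroup, and is trivial.
\end{proof}

We apply this to the following published bounds. A finite $d$-generator
group has class
\begin{itemize}
\item at most $3d-1$ if it has exponent $4$ (Wright \cite{Wright});
\item at most $6d$ if it has exponent $5$ (Havas, Newman and Vaughan-Lee
\cite{HNV});
\item at most $51d^8$ if it has exponent $7$ (Vaughan-Lee \cite{VL7}).
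\end{itemize}
We also use that in a $4$-Engel group the normal closure of every element is
nilpotent of class at most $4$. This was proved by Traustason \cite{Tra} for
locally nilpotent groups, and all $4$-Engel groups are locally nilpotent by
Havas and Vaughan-Lee \cite{HV}.

\begin{thm}\label{small}
Finite groups of exponent $4$, $5$ and $7$ have depth at most $3$, $4$ and
$51$ respectively. Every $4$-Engel group has depth at most $3$.
\end{thm}

\begin{proof}
Apply lemma \ref{weight} with $d=4$, $5$ and $52$, using
\[
11\le2^4-2,\qquad 30\le 2^5-2,\qquad
51\cdot52^8<2.8\cdot10^{15}<2^{52}-2.
\]
A group of class at most $4$ has derived length at most $3$, so the last
statement follows from (iii).
\end{proof}

\begin{rem}
None of these classes has bounded derived length. Razmyslov constructed
insoluble locally finite groups of every prime exponent $p\ge5$
\cite{Raz71} and of exponents $4$ and $9$ \cite{Raz78}. Bachmuth and
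Mochizuki \cite{BM} constructed an insoluble $3$-Engel group of exponent $5$.
On the other hand, depth is unbounded on the class of all finite $p$-groups,
since each $\beta_h$ is nontrivial in a free group and free groups are
residually finite $p$-groups.
\end{rem}

\section{Multiplication in groups of bounded depth}

Let $G$ be a finite soluble group with a subnormal series
\[
G=G_1\vartriangleright G_2\vartriangleright\dots\vartriangleright G_{n+1}=1,
\qquad G_i=\langle x_i\rangle G_{i+1},\qquad
|G_i:G_{i+1}|=p_i\ \text{ prime}.
\]
Every element has a unique \emph{normal form} $x_1^{e_1}\cdots x_n^{e_n}$
with $0\le e_i<p_i$. The corresponding \emph{consistent polycyclic
presentation} lists the primes $p_i$ and the normal forms of the elements
$x_i^{p_i}$ and $x_j^{x_i}$ for $j>i$, all of which lie in $G_{i+1}$.
Integers are written in binary, and time is measured on a random access
machine. Put $\ell=\lceil\log_2|G|\rceil+2$.

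We recall the sifting technique \cite[Chapter 8]{HEO}. The \emph{level} of
$g\neq1$ is the index $i$ with $g\in G_i\setminus G_{i+1}$. Its
\emph{leading exponent} is its image $e_i$ in $G_i/G_{i+1}\cong\Z/p_i$.
A \emph{basis} of a subgroup $K$ is a sequence $z_1,\dots,z_m$ of elements of
$K$, in increasing order of level, with one element for each level that
occurs in $K$. The order of $K$ is the product of the primes belonging to
these levels.

Each $g\in K$ is uniquely of the form $z_1^{f_1}\cdots z_m^{f_m}$, where
$f_r$ is a residue modulo the prime belonging to $z_r$. The
\emph{coordinates} $f_r$ are found in turn, by comparing leading exponents
and multiplying on the left by $z_r^{-f_r}$. Coordinates, membership, and a
basis of a subgroup with given generators can all be computed with a number
of multiplications polynomial in $\ell$ and the number of generators.
Sifting works in any group with such a series, provided that one can
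multiply and read off levels and leading exponents.

\begin{defin}
Let $K\le G$ be a subgroup with a chosen basis. A \emph{multiplier of cost
$t$} for $K$ is a procedure, with stored tables, which computes in time at
most $t$ the coordinates of a product from the coordinates of its two
factors. We always take $t\ge\ell$.
\end{defin}

Such a multiplier gives the following further operations.
\begin{enumerate}[\upshape(a)]
\item Powers and inverses in $K$ are computed in time $O(\ell t)$ by
repeated squaring.
\item An automorphism of $K$, stored as the list of images of the basis, is
applied to an element in time $O(\ell t)$. Indeed, the coordinates of an
element have $O(\ell)$ bits in total.
\item Suppose that $L$ normalises $K$. Store the automorphisms of $K$ induced
by the elements $z^{2^s}$, where $z$ runs over a basis of $L$ and $2^s$ is
less than the prime belonging to $z$. Then $u^v$ is computed from the
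coordinates of $u\in K$ and $v\in L$ in time $O(\ell^2t)$.
\end{enumerate}

A cyclic subgroup $\langle a\rangle$ has a basis
$a,a^{q_1},a^{q_1q_2},\dots$, where $q_r$ is the prime belonging to the
$r$-th term. In this basis multiplication is addition in a mixed radix, so
$\langle a\rangle$ has a multiplier of cost $\ell^{O(1)}$.

In the next two lemmas $H$ is one of the groups $G_i$. We allow
multiplication in $H$ while the tables are being built, but the finished
multipliers make no use of it.

\begin{lem}\label{tower}
There is an absolute constant $C$ with the following property. Let
$K_1,\dots,K_k\le H$, with $k\le\ell$, be subgroups such that $K_j$
normalises $K_i$ whenever $j<i$. Suppose that each of them has a multiplier
of cost $t$. Then the subgroup $K=K_1\cdots K_k$, with any prescribed basis,
has a multiplier of cost $\ell^Ct$. It can be constructed with $\ell^C$
multiplications in $H$ and further time $\ell^Ct$.
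\end{lem}

\begin{proof}
We first construct a cover of $K$. Put $P_1=K_1$ and let $\pi_1$ be the
identity. Given a homomorphism $\pi_{i-1}$ of $P_{i-1}$ onto
$K_1\cdots K_{i-1}$, let $P_{i-1}$ act on $K_i$ by conjugation through
$\pi_{i-1}$, and put
\[
P_i=P_{i-1}\ltimes K_i,\qquad \pi_i(u,a)=\pi_{i-1}(u)\,a .
\]
Then $\pi_i$ is a homomorphism onto $K_1\cdots K_i$. Write $P=P_k$ and
$\pi=\pi_k$. As a set $P$ is $K_1\times\dots\times K_k$, and
\begin{equation}\label{product}
(u_i)_i\,(v_i)_i=\bigl(u_i^{\,v_1\cdots v_{i-1}}\,v_i\bigr)_i,\qquad
\pi(u_1,\dots,u_k)=u_1\cdots u_k .
\end{equation}
We represent an element of $P$ by the coordinates of its entries. By (c), a
product in $P$ is computed in time $O(k^2\ell^2t)$. The tables needed for
(c) are obtained by conjugating and sifting in $H$.

The tuples with $u_1=\dots=u_{i-1}=1$ form a subgroup of $P$, and by
(\ref{product}) the map $u\mapsto u_i$ is a homomorphism of this subgroup
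onto $K_i$. Pulling back the series of the groups $K_i$ gives a subnormal
series of $P$ with factors of prime order. For this series, the level and
leading exponent of a tuple are the position and value of its first nonzero
coordinate. So we can sift in $P$, and $\log_2|P|\le\ell^2$. A basis of $P$
is formed by the tuples whose only nontrivial entry is a basis element of
some $K_i$.

Next we tabulate the data needed to evaluate $\pi$. Let $z_1,\dots,z_m$ be
the prescribed basis of $K$, and let $q_r$ be the prime belonging to $z_r$.
Put
\[
S_r=\pi^{-1}\langle z_r,\dots,z_m\rangle\le P,
\]
and let $\chi_r(s)\in\Z/q_r$ be the $r$-th coordinate of $\pi(s)$. The map
$\chi_r\colon S_r\to\Z/q_r$ is a surjective homomorphism with kernel
$S_{r+1}$, and $S_1=P$.

Suppose that a basis of $S_r$ is known. Compute the values of $\chi_r$ on it
by multiplying and sifting in $H$, and store both the basis and the values.
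Let $s_r$ be the last basis element with $\chi_r(s_r)\ne0$. The subgroup
generated by $s_r$ and the later basis elements is mapped onto $\Z/q_r$, and
the later elements lie in the kernel. Hence the prime belonging to $s_r$ is
$q_r$. Delete $s_r$, and replace each earlier basis element $s$ by
\[
s\,s_r^{-e},\qquad e\equiv\chi_r(s)/\chi_r(s_r)\pmod{q_r}.
\]
This does not change the levels of the remaining elements. They now lie in
$S_{r+1}$, and the product of their primes is $|S_r|/q_r=|S_{r+1}|$. So they
form a basis of $S_{r+1}$.

The elements $\pi(s_1),\dots,\pi(s_m)$ form a basis of $K$. Sift each $z_r$
through this basis in $H$, and evaluate the resulting word on
$s_1,\dots,s_m$ in $P$. This gives elements $\tilde z_r\in P$ with
$\pi(\tilde z_r)=z_r$, which we also store.

Now let two elements of $K$ be given, with coordinates $(e_r)$ and $(f_r)$.
Compute
\[
g_1=\tilde z_1^{\,e_1}\cdots\tilde z_m^{\,e_m}\,
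\tilde z_1^{\,f_1}\cdots\tilde z_m^{\,f_m}\in P=S_1 .
\]
Given $g_r\in S_r$, sift it through the stored basis of $S_r$. Since $\chi_r$
is a homomorphism, the coordinates and the stored values determine
$c_r=\chi_r(g_r)$, which we take in the range $0\le c_r<q_r$. Put
$g_{r+1}=\tilde z_r^{\,-c_r}g_r\in S_{r+1}$. At the end $g_{m+1}\in\ker\pi$,
so
\[
\pi(g_1)=z_1^{c_1}\cdots z_m^{c_m},
\]
and the $c_r$ are the coordinates of the product. This procedure uses only
the tables and $\ell^{O(1)}$ operations in $P$. The construction of the
tables uses $\ell^{O(1)}$ operations in $P$ and in $H$.
\end{proof}

\begin{lem}\label{closure}
Let $a\in H$ have depth at most $h$. Then $\ncl aH$ has a multiplier of cost
$\ell^{O(h+1)}$. It can be constructed, without knowledge of $h$, with
$\ell^{O(h+1)}$ multiplications in $H$ and further time $\ell^{O(h+1)}$.
\end{lem}

\begin{proof}
We use recursion. There is nothing to do if $a=1$. Otherwise put
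$M=\ncl aH$.

Start with the list $(a)$. As long as a conjugate of a listed element by a
generator of $H$ lies outside the subgroup generated by the list, append that
conjugate. Each step at least doubles the order of the subgroup. So we
obtain conjugates $a^{g_1},\dots,a^{g_m}$ which generate $M$, with
$m\le\ell$, together with the elements $g_i$.

By (\ref{conj}), the derived subgroup $M'$ is the product of the normal
closures in $H$ of the elements
\[
b_{ij}=[a,a^{g_jg_i^{-1}}].
\]
Compute these normal closures in the same way, and keep only those which
enlarge the product of the previous ones. At most $\ell$ remain. Each
$b_{ij}$ has depth at most $h-1$, so the recursion supplies multipliers for
them.

We now apply lemma \ref{tower} in three rounds.
\begin{enumerate}[\upshape(1)]
\item Apply it to the normal closures just chosen. This gives a multiplier
for $M'$, unless $M'=1$, in which case none is needed.
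\item For each $i$, apply it to $K_1=\langle a^{g_i}\rangle$ and $K_2=M'$.
This gives a multiplier for $M_i=\langle a^{g_i}\rangle M'$.
\item The subgroups $M_i$ are normal in $M$, since $M/M'$ is abelian, and
their product is $M$. Apply the lemma to them.
\end{enumerate}
If $t(h)$ is the resulting cost, then
\[
t(h)\le\ell^{3C}\max\bigl(t(h-1),\ell^{O(1)}\bigr),
\]
so $t(h)=\ell^{O(h+1)}$. The recursion tree has height at most $h$, and each
node has at most $\ell$ children. At each node we use $\ell^{O(1)}$
multiplications in $H$ and further time $\ell^{O(1)}t(h)$.
\end{proof}

It remains to remove the assumption that we can already multiply in $H$.

\begin{thm}\label{mult}
There is a deterministic algorithm which, given a consistent polycyclic
presentation of a finite soluble group $G\neq1$ and two normal forms,
computes the normal form of their product in time $\ell^{O(h)}$, where
\[
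h=\max_{1\le j\le n}\dep_G(x_j).
\]
The bound includes all precomputation, and $h$ need not be supplied.
\end{thm}

\begin{proof}
For $i=n,n-1,\dots,1$ we construct a multiplier for $G_i$ with basis
$x_i,\dots,x_n$. Its cost will be at most $T=\ell^{C'h}$, for an absolute
constant $C'$ which does not depend on $i$.

Suppose this has been done for $G_{i+1}$. The presentation gives the
automorphism $\alpha\colon u\mapsto u^{x_i}$ of $G_{i+1}$, and we tabulate its
powers $\alpha^{2^s}$ by repeated squaring. For $u,v\in G_{i+1}$ and
$0\le e,f<p_i$ we have
\[
x_i^e u\cdot x_i^f v=
\begin{cases}
x_i^{e+f}\cdot\alpha^f(u)\,v, & e+f<p_i,\\[2pt]
x_i^{e+f-p_i}\cdot x_i^{p_i}\,\alpha^f(u)\,v, & e+f\ge p_i .
\end{cases}
\]
This gives a provisional multiplication in $G_i$, of cost $\ell^{O(1)}T$.

Use the provisional multiplication to carry out lemma \ref{closure} for
$H=G_i$ and $a=x_i,\dots,x_n$. These elements have depth at most $h$ in
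$G_i$, and the product of their normal closures is $G_i$. By lemma
\ref{tower} we obtain a multiplier for $G_i$ with the required basis.

The new multiplier does not call the provisional multiplication. Its cost is
therefore bounded by lemmas \ref{tower} and \ref{closure} alone, and is at
most $T$ for a suitable $C'$. In particular the losses do not accumulate
from one value of $i$ to the next. Each of the $n\le\ell$ stages takes time
$\ell^{O(h)}T=\ell^{O(h)}$.
\end{proof}

\begin{cor}\label{multcor}
Multiplication takes deterministic polynomial time, uniformly in the
consistent polycyclic presentation, in the following classes:
\begin{enumerate}[\upshape(i)]
\item finite groups of exponent $4$, $5$ or $7$;
\item finite $4$-Engel groups;
\item finite groups of any fixed prime power exponent $q$ for which, for at
least one $d\ge2$, all finite $d$-generator groups of exponent $q$ have class
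at most $2^d-2$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine theorem \ref{mult} with theorem \ref{small} and lemma \ref{weight}.
\end{proof}

\section{Laws of Burnside varieties}

The \emph{law problem} of a variety $\fV$ is to decide whether a given word,
written out letter by letter in any number of variables, is a law of $\fV$.
This is the word problem for the free groups of $\fV$, with the rank as part
of the input.

Let $\fB_q$ be the variety of all groups of exponent $q$, with free groups
$B(d,q)$. Let $\fK_q$ be the variety generated by the finite groups of
exponent $q$; its free groups of finite rank are the restricted Burnside
groups. By Sanov's theorem $\fB_4=\fK_4$ (see \cite{VLbook}).

We will use the derived words $\delta_0(u_1)=u_1$ and
\[
\delta_{r+1}(u_1,\dots,u_{2^{r+1}})=
\bigl[\delta_r(u_1,\dots,u_{2^r}),\,
\delta_r(u_{2^r+1},\dots,u_{2^{r+1}})\bigr].
\]
The word $\delta_r$ has $2^r$ variables and length $4^r$.

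\begin{lem}\label{derived}
Let $X$ be a subset of a group which is closed under conjugation, and let
$M=\langle X\rangle$. Then $M^{(r)}$ is generated by the values of $\delta_r$
on elements of $X$.
\end{lem}

\begin{proof}
The commutators of pairs of elements of $X$ again form a set closed under
conjugation. It generates a normal subgroup contained in $M'$, modulo which
the generators of $M$ commute. So it generates $M'$, and the statement
follows by induction.
\end{proof}

\begin{thm}\label{hard}
Let $\fV$ be an insoluble variety of groups in which some $\beta_h$ is a law.
Then the law problem of $\fV$ is coNP-hard under polynomial-time many-one
reductions.
\end{thm}

\begin{proof}
Let $F$ be the free group of countably infinite rank in $\fV$, and let $V_k$
be the subgroup generated by the values of $\beta_k$ in $F$. The group
$V_0=F$ is insoluble and $V_h=1$. Hence we can fix $k$ and $e$, depending
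only on $\fV$, such that
\[
V_k\ \text{ is insoluble},\qquad V_{k+1}^{(e)}=1 .
\]
Call a copy of the word $\beta_k$ a \emph{tag}. Call tags \emph{independent}
if their sets of variables are pairwise disjoint. Tags have two properties.
\begin{enumerate}[\upshape(1)]
\item The normal closure of a tag in $F/V_{k+1}$ is abelian. Indeed, for a
tag $t$ every $[t,t^g]$ is a value of $\beta_{k+1}$.
\item For every $r$, the word $\delta_r$ evaluated on $2^r$ independent tags
is not a law of $\fV$. Indeed, every value of $\delta_r$ on values of
$\beta_k$ is an instance of this word. By lemma \ref{derived} these values
generate $V_k^{(r)}\ne1$.
\end{enumerate}

We reduce from three-dimensional matching, which is NP-complete \cite{Karp}.
An instance consists of disjoint sets $Y$ and $Z$ of size $m$ and a set of
triples
\[
T\subseteq\{1,\dots,m\}\times Y\times Z .
\]
Let $T_i$ be the set of triples with first entry $i$. The question is whether
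there are $\tau_i\in T_i$, for $i=1,\dots,m$, no two of which share an
element of $Y\cup Z$. After adding triples on new elements, we may assume
that $m=2^r$.

Choose independent tags $t_a$ for $a\in Y\cup Z$, and $s_\tau,s'_\tau$ for
$\tau\in T$. For $\tau=(i,y,z)$ put
\[
c_\tau=\delta_2(s_\tau,s'_\tau,t_y,t_z),
\]
and define
\[
u_i=\prod_{\tau\in T_i}c_\tau,\qquad w=\delta_r(u_1,\dots,u_m),
\]
where the products are taken in any order. Finally, let $W$ be $\delta_e$
evaluated on $2^e$ copies of $w$ with disjoint sets of variables. Since $k$
and $e$ are constants, $W$ has $O(m^2|T|)$ letters and can be written down in
polynomial time. We claim that $W$ is a law of $\fV$ if and only if there is
no matching.

Suppose that $\tau_1,\dots,\tau_m$ is a matching. For every other triple
$\tau$, set the variables of $s_\tau$ equal to $1$, in each copy of $w$.
Then $c_\tau$ becomes $1$ and $u_i$ becomes $c_{\tau_i}$. The $4m$ tags
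occurring in $c_{\tau_1},\dots,c_{\tau_m}$ are distinct. So $W$ becomes
$\delta_{e+r+2}$ evaluated on independent tags, which is not a law by (2).
Hence $W$ is not a law.

Suppose that there is no matching. We work in $F/V_{k+1}$. For
$a\in Y\cup Z$ let $N_a$ be the normal closure of $t_a$, which is abelian by
(1). For $\tau=(i,y,z)$ put $C_\tau=N_y\cap N_z$. This is a normal subgroup
containing $[t_y,t_z]$, and hence containing $c_\tau$. For normal subgroups
we have $[AB,C]=[A,C][B,C]$, and therefore
\begin{equation}\label{expansion}
w\in\prod_{(\tau_1,\dots,\tau_m)\in T_1\times\dots\times T_m}
\delta_r(C_{\tau_1},\dots,C_{\tau_m}).
\end{equation}
Here $\delta_r$ of a list of normal subgroups denotes the corresponding
iterated commutator subgroup.

Consider one factor in (\ref{expansion}). Some two triples $\tau_i$ and
$\tau_j$, with $i\neq j$, share an element $a$. Take the smallest bracket of
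$\delta_r$ which contains both positions $i$ and $j$. An iterated commutator
of normal subgroups is contained in each of its entries, so both halves of
this bracket are contained in $N_a$. The bracket is then contained in
$[N_a,N_a]=1$, and the whole factor is trivial.

Thus $w\in V_{k+1}$, and the same holds for each copy of $w$. It follows that
$W\in V_{k+1}^{(e)}=1$, so $W$ is a law.
\end{proof}

\begin{cor}\label{hardcor}
The law problem is coNP-hard for $\fB_4$, $\fK_5$ and $\fK_7$, and for the
varieties of $3$-Engel and of $4$-Engel groups. It is coNP-hard for $\fK_q$
whenever $q\ge4$ is a prime power satisfying the hypothesis of corollary
\ref{multcor}(iii).
\end{cor}

\begin{proof}
Each of these varieties satisfies some law $\beta_h$, by theorem \ref{small}
or lemma \ref{weight}. Each is insoluble by the results quoted in the remark
after theorem \ref{small}. For the last statement, note that a prime power
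$q\ge4$ is divisible by $4$, by $9$ or by a prime $p\ge5$.
\end{proof}

The remaining finite Burnside groups are handled by two standard arguments,
which we include for completeness. The first is the method of \cite{BL}. The
second is a form of Reidemeister--Schreier rewriting, similar to the use of
flows for free soluble groups in \cite{MRUV}. We write $\fU(F)$ for the
verbal subgroup of $F$ defined by a variety $\fU$. The product $\fU\fW$
consists of the extensions of groups in $\fU$ by groups in $\fW$.

\begin{lem}\label{easy}
\begin{enumerate}[\upshape(i)]
\item The law problem of a nilpotent variety is solvable in polynomial time.
\item If the law problems of $\fU$ and $\fW$ are solvable in polynomial time,
then so is that of $\fU\fW$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let the class be at most $c$, and let $w\neq1$ in a free group of the
variety on $x_1,\dots,x_d$. Choose $j\le c$ with
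$w\in\gamma_j\setminus\gamma_{j+1}$. The substitutions $x_i\mapsto1$ induce
commuting idempotents $\varepsilon_i$ on the abelian group
$\gamma_j/\gamma_{j+1}$. This group is generated by commutators involving at
most $j$ variables, so a product of more than $j$ distinct operators
$1-\varepsilon_i$ is zero. Hence
\[
1=\sum_{|S|\le j}\ \prod_{i\in S}(1-\varepsilon_i)
\prod_{i\notin S}\varepsilon_i .
\]
It follows that, for some set $S$ of at most $c$ variables, $w$ remains
nontrivial when all other variables are set to $1$. There are polynomially
many such sets. Each test is an instance of the word problem in one fixed
finitely generated nilpotent group, which is solvable in polynomial time
(see \cite{MMNV}).

(ii) Let $F$ be the absolutely free group on the variables of $w$, and put
$K=\fW(F)$. We must decide whether $w\in\fU(K)$. First test whether $w\in K$.
If so, $w$ traces a closed path in the Cayley graph $\Gamma$ of $F/K$.
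Applying the algorithm for $\fW$ to pairs of prefixes of $w$, we find which
edges of this path coincide. This writes the path as a word $\tilde w$, of
the same length as $w$, in the free group $E$ on the positively oriented
edges of $\Gamma$.

The map $w\mapsto\tilde w$ is a homomorphism $K=\pi_1(\Gamma)\to E$. It has a
left inverse, obtained by collapsing a spanning tree. Therefore $w\in\fU(K)$
if and only if $\tilde w\in\fU(E)$, and the algorithm for $\fU$ decides this.
\end{proof}

We finish with the classification announced in the introduction. Put
$\mu(d)=d+\binom d2+\binom d3$. By Levi and van der Waerden, $B(d,3)$ has
order $3^{\mu(d)}$ and class at most $3$ (see \cite{VLbook}). By M.~Hall
\cite{Hall},
\begin{equation}\label{hall}
|B(d,6)|=2^{a}3^{\mu(b)},\qquad
a=1+(d-1)3^{\mu(d)},\qquad b=1+(d-1)2^d .
\end{equation}

\begin{cor}\label{classification}
With the rank $d$ as part of the input, the word problem for $B(d,q)$ is
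solvable in polynomial time for $q=2,3,6$ and is coNP-hard for $q=4$.
\end{cor}

\begin{proof}
The case $q=4$ is part of corollary \ref{hardcor}. The cases $q=2,3$ follow
from lemma \ref{easy}(i).

By Schreier's formula, the free groups of rank $d$ in $\fB_2\fB_3$ and in
$\fB_3\fB_2$ have orders $2^a3^{\mu(d)}$ and $2^d3^{\mu(b)}$. Both have
exponent $6$, so both are quotients of $B(d,6)$. By (\ref{hall}) the first
kernel is a $3$-group and the second is a $2$-group, so the kernels intersect
trivially. Thus a word is a law of $\fB_6$ exactly when it is a law of both
products, and lemma \ref{easy}(ii) applies.
\end{proof}

\end{document}
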